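\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Nonvanishing Coefficients of Hecke Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Clayton, Dai, Ni, Xue and Zummo predicts that no coefficient of a level one Hecke polynomial is zero. We prove it, for every coefficient and every weight, for $T_p$ with $p$ in a set of primes of density $29/32$ and for $T_m$ with $m$ any odd square. The proof gives the exact $2$-, $3$- or $5$-adic valuation of each coefficient. For arbitrary $m\geq 2$ and $r\geq 1$ we then show that the $r$-th coefficient for $T_m$ is nonzero in all large weights, simultaneously in all levels prime to $m$. This settles the Ross--Xue conjecture in large weight. The same conclusion holds on the Atkin--Lehner eigenspaces of squarefree level.
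\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive even integer and let $S_k(N)$ be the space of cusp forms of weight $k$ on $\Gamma_0(N)$. For $m$ coprime to $N$ we write the Hecke polynomial of $T_m$ as
\[\det(1-XT_m\mid S_k(N))=\sum_{r\geq 0}c_r(m,N,k)X^r\in \Z[X].\]

Since $c_1(m,1,12)=-\tau(m)$, asking whether these coefficients can vanish extends Lehmer's question on the Ramanujan function. Rouse \cite{rouse} studied the first coefficient. He proved that, for a fixed non-square $m$, only finitely many weights $k$ admit a level $N$ with $c_1(m,N,k)=0$, and he conjectured that neither $k=12$ nor any $k\geq 16$ is among them. This holds for $m=2$ \cite{rouse} and for $m=3$ \cite{ckw,cw}. The other coefficients are the subject of the following two conjectures, stated in \cite[Conjecture 5.1]{cdnxz} and \cite[Conjecture 7.1]{rx}.

\begin{conjecture}[Clayton--Dai--Ni--Xue--Zummo]\label{c:one}
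For all $m$ and $k$, and all $1\leq r\leq \dim S_k(1)$, we have $c_r(m,1,k)\neq 0$.
\end{conjecture}

\begin{conjecture}[Ross--Xue]\label{c:rx}
If $k=12r$ or $k\geq 12r+4$, then $c_r(m,N,k)\neq 0$ for all coprime $m$ and $N$.
\end{conjecture}

Progress beyond the trace has come mainly from archimedean estimates, one value of $r$ at a time. The case $r=2$ was taken up in \cite{cdnxz}. For fixed $m$ and $r$, Ross and Xue \cite{rx} proved that $c_r(m,N,k)\neq 0$ for all but finitely many pairs $(N,k)$, provided that $m$ is a square or $r$ is even. In the remaining case their main term is a multiple of the trace, which can be small, and their argument requires $N$ to be exponentially large in $k$. Li \cite{li} recently found that Conjecture \ref{c:rx} fails for $r=1$, $m=5843$ and $k=12$ in infinitely many levels. What remains of it is the question whether it holds once $k$ is large in terms of $m$ and $r$. To our knowledge, Conjecture \ref{c:one} has not been established for any single $m>1$.

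Our first result proves Conjecture \ref{c:one} for a large set of indices. We denote by $v_\ell$ the $\ell$-adic valuation, and put $\sigma_j(m)=\sum_{\delta\mid m}\delta^j$ and $\sigma=\sigma_1$.

\begin{theorem}\label{t:one}
Let $k$ be any even weight, $d=\dim S_k(1)$ and $1\leq r\leq d$.
\begin{enumerate}
\item If $m$ is odd and $8\nmid \sigma(q)$ for each prime power $q\,\|\,m$, then
\[v_2(c_r(m,1,k))=v_2\binom{d}{r}+r\,v_2(\sigma(m)).\]
\item If $m\equiv 1\pmod 3$ and $3\nmid\sigma(m)$, then $v_3(c_r(m,1,k))=v_3\binom{d}{r}$.
\item If $m\equiv \pm1\pmod 5$ and $5\nmid\sigma(m)$, then $v_5(c_r(m,1,k))=v_5\binom{d}{r}$.
\end{enumerate}
In particular, Conjecture \ref{c:one} holds for every odd square $m$, and for every odd prime $m\not\equiv 23,47,119\pmod{120}$.
\end{theorem}

These primes have density $29/32$ and include $3,5,7,11,13,17$ and $19$. Congruences for eigenvalues, such as those of Hatada \cite{hatada}, give the formulas above when $\ell\nmid\binom dr$. The content of the theorem is that they persist however divisible $\binom dr$ is.

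Our second result applies to every $m\geq 2$. For a character $\xi$ of the group of Atkin--Lehner involutions, let $S_k^\xi(N)\subset S_k(N)$ be the corresponding eigenspace, and define $c_r(m,N,k,\xi)$ by restricting $T_m$ to it.

\begin{theorem}\label{t:large}
For every $m\geq 2$ and $r\geq 1$ there is a $k_0=k_0(m,r)$ such that the following hold for all even $k\geq k_0$.
\begin{enumerate}
\item $c_r(m,N,k)\neq 0$ for every $N$ coprime to $m$.
\item $c_r(m,N,k,\xi)\neq 0$ for every squarefree $N$ coprime to $m$ and every $\xi$.
\end{enumerate}
\end{theorem}

Nelson, Ross, Wassercug and Xue \cite{nrwx} conjectured that $c_2(m,N,k,\xi)\neq 0$ whenever $k\geq 8$ and $\dim S_k^\xi(N)\geq 2$. Part (2) confirms this in large weight and squarefree level. They also showed that, for each non-square $m$ and each $k$, this coefficient takes both signs infinitely often along prime levels. So part (2) cannot come from a main term of constant sign.

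Both theorems rest on the fact that Hecke traces are exponential sums in the weight. Theorem \ref{t:one} is an instance of Skolem's $p$-adic method; such methods were used for the trace of $T_3$ in \cite{ckw}. On a class of weights modulo $12$, the coefficient $c_r$ is an $\ell$-adic analytic function of $d$ with trivial zeros at $d=0,\ldots,r-1$. We show, for all $r$ at once, that it has no other zeros among the nonnegative integers. For Theorem \ref{t:large} we work instead at a prime $p$ dividing $m$, where the terms of the trace formula that grow quickly with $N$ are negligible. Here we use a technique of Chiriac and Jorza \cite{cj}. They discard the bases that are not $p$-adic units, note that the constant term survives, and bound the valuation by the Subspace Theorem, following an argument of Roy. For $N=1$ and $m$ prime, the nonvanishing in Theorem \ref{t:large} follows from their work.

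We do not prove Conjecture \ref{c:one} for all $m$, which would include Lehmer's conjecture. In particular, $m=2$ is not covered by Theorem \ref{t:one}. The constant $k_0$ is ineffective. The weights below $k_0$ are nevertheless controlled by the trace alone:

\begin{corollary}\label{cor}
Fix $m\geq 2$ and $r\geq 1$. All but finitely many pairs $(N,k)$ with $c_r(m,N,k)=0$ satisfy $c_1(m,N,k)=0$. In particular, for $m=2,3$ and any fixed $r$, Conjecture \ref{c:rx} has at most finitely many exceptions $(N,k)$.
\end{corollary}

In \S\ref{s:sums} we prove two general estimates, which we prepare to apply to Hecke traces in \S\ref{s:traces}. Theorem \ref{t:one} is proved in \S\ref{s:one}, and Theorem \ref{t:large} and its corollary in \S\ref{s:large}.

\section{Estimates for exponential sums}\label{s:sums}

Our first estimate concerns power series that converge beyond the unit disc. Fix a prime $\ell$ and a real number $\eta>0$. For $j\geq 0$ let
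\[\cA_j=\Big\{\sum_{h\geq 0}\gamma_hx^h\in \Q_\ell[\![x]\!] \ :\ v_\ell(\gamma_h)\geq \eta(h-j)\text{ for all }h\Big\}.\]
These are $\Z_\ell$-modules with $\cA_j\subset\cA_{j+1}$ and $\cA_j\cA_{j'}\subset \cA_{j+j'}$. Such a series converges on $\Z_\ell$ and is determined by its values on $\Z_{\geq 0}$, so we identify it with the resulting function. We write $\Delta F(x)=F(x+1)-F(x)$ and $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{lemma}\label{l:series}
\ 
\begin{enumerate}
\item Let $F:\Z_{\geq 0}\to\Q_\ell$ satisfy $F(0)=0$ and $v_\ell(\Delta^iF(0))\geq (\eta+\frac1{\ell-1})(i-1)$ for all $i\geq 1$. Then $F\in\cA_1$.
\item If $F\in\cA_j$ vanishes at $0,1,\ldots,j-1$, then $F=(x)_jG$ with $G\in\cA_0$.
\item If $G\in\cA_0$, then $G\equiv G(0)\pmod{\ell\,\Z_\ell[\![x]\!]}$, and $v_\ell(\Delta^iG(a))\geq \eta i$ for all $a\in\Z$ and $i\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $F=\sum_{i\geq 1}\frac{\Delta^iF(0)}{i!}(x)_i$. Since $v_\ell(i!)\leq \frac{i-1}{\ell-1}$, the $i$-th coefficient has valuation at least $\eta(i-1)$. The polynomial $(x)_i$ is integral of degree $i$, and the claim follows.

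For (2), suppose that $F=\sum\gamma_hx^h\in\cA_j$ vanishes at $a\in\Z$. The coefficient of $x^h$ in $F/(x-a)$ is $\sum_{i>h}\gamma_ia^{i-h-1}$, which has valuation at least $\eta(h+1-j)$. Hence $F/(x-a)\in\cA_{j-1}$, and we repeat this $j$ times.

The first claim in (3) is clear. The second holds because $\Delta^i$ preserves $\Z[x]$ and kills $x^h$ for $h<i$.
\end{proof}

Our second estimate is global. Let $K$ be a number field, with absolute values normalized so that the product formula holds. For a vector $x$ over $\cO_K$, let $\|x\|$ be the largest modulus of a conjugate of a coordinate. We use Schlickewei's form of the Subspace Theorem \cite{schl}, which reads as follows. Let $S$ be a finite set of places containing the archimedean ones, and let $\varepsilon>0$. For each $u\in S$ let $L_{u,1},\ldots,L_{u,s}$ be linearly independent linear forms in $s$ variables over $K$. Then the nonzero $x\in\cO_K^s$ with
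\[\prod_{u\in S}\prod_{i=1}^s|L_{u,i}(x)|_u\leq \|x\|^{-\varepsilon}\]
lie in finitely many proper subspaces of $K^s$.

Results like the next lemma go back to Evertse \cite{evertse} and to van der Poorten and Schlickewei; see also \cite[\S 2]{cj}. We give a proof because our coefficients vary with $k$.

\begin{lemma}\label{l:subspace}
Let $b_1,\ldots,b_s\in\cO_K$ be nonzero, with no $b_i/b_j$ a root of unity for $i\neq j$. Let $k$ run through an infinite set $\cK$ of positive integers, and let $a_i(k)\in\cO_K$ be nonzero with $\|a_i(k)\|=e^{o(k)}$. Then for every place $w$ and every $\varepsilon>0$,
\[\Big|\sum_{i=1}^s a_i(k)b_i^k\Big|_w\geq e^{-\varepsilon k}\max_i|b_i|_w^k\]
for all large $k\in\cK$.
\end{lemma}

\begin{proof}
By the product formula, $|a_i(k)|_u=e^{o(k)}$ at each fixed place $u$. This proves the case $s=1$. We argue by induction on $s$, treating all places together.

Suppose that the inequality fails for infinitely many $k$, and assume that $|b_1|_w$ is maximal. Put $x_i=a_i(k)b_i^k$. Choose $S$ containing $w$ and the archimedean places so that every $b_i$ is an $S$-unit. Take $L_{w,1}=X_1+\cdots+X_s$, and $L_{u,i}=X_i$ in all other cases. Then
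\[\prod_{u\in S}\prod_{i}|L_{u,i}(x)|_u=\frac{|x_1+\cdots+x_s|_w}{|x_1|_w}\prod_{u\in S}\prod_i|a_i(k)|_u\leq e^{-\varepsilon k+o(k)},\]
while $\|x\|\leq e^{O(k)}$. By the Subspace Theorem, infinitely many $k$ satisfy one fixed relation
\[\sum_{i\in J}\lambda_ia_i(k)b_i^k=0,\]
where $J\neq\emptyset$ and the $\lambda_i\in\cO_K$ are nonzero. Necessarily $|J|\geq 2$.

By Kronecker's theorem there is a place $u$ at which the numbers $|b_i|_u$, for $i\in J$, are not all equal. Let $M$ be their maximum, attained exactly on $J'\subsetneq J$. The relation shows that the subsum over $J'$ has absolute value at most $e^{-\varepsilon'k}M^k$ at $u$, for some $\varepsilon'>0$ and infinitely many $k$. Since $|J'|<s$, this contradicts the inductive hypothesis.
\end{proof}

\section{Hecke traces as functions of the weight}\label{s:traces}

For $j\in\Z$ let $U_j(t,n)$ be the coefficient of $X$ in the reduction of $X^j$ modulo $X^2-tX+n$. If the roots $\rho,\bar\rho$ are distinct, then $U_j=(\rho^j-\bar\rho^j)/(\rho-\bar\rho)$. Let $\square(n)$ be $1$ if $n$ is a square and $0$ otherwise, and let $\psi(N)$ be the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$. For even $k\geq 4$ and $(n,N)=1$, the Eichler--Selberg trace formula \cite{kl,popa} states that
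\begin{equation}\label{eq:es}
\begin{split}
\Tr(T_n|S_k(N))={}&\square(n)\frac{k-1}{12}\psi(N)n^{k/2-1}-\frac12\sum_{t^2<4n}H_{N,1}(t,n)U_{k-1}(t,n)\\
&-\frac12\sum_{\delta\delta'=n}\Phi_N(\delta-\delta')\min(\delta,\delta')^{k-1}.
\end{split}
\end{equation}
Here $\Phi_N(x)$ is the sum of $\varphi((c,N/c))$ over the $c\mid N$ with $(c,N/c)\mid x$. It is multiplicative in $N$, equals $2^{\omega(N)}$ for squarefree $N$, and satisfies $1\leq\Phi_N(x)\leq |x|\,2^{\omega(N)}$ for $x\neq 0$.

If $N$ is squarefree and $Q>1$ divides $N$, the corresponding formula for the Atkin--Lehner involution $W_Q$ \cite{sz,popa} has only elliptic terms:
\begin{equation}\label{eq:al}
\Tr(T_nW_Q|S_k(N))=-\frac12\sum_{t^2<4nQ,\ Q\mid t}H_{N,Q}(t,n)\,U_{k-1}(t/\sqrt Q,n).
\end{equation}

The numbers $H_{N,Q}(t,n)$ in \eqref{eq:es} and \eqref{eq:al} do not depend on $k$. They are sums of class numbers, weighted by counts of solutions of a quadratic congruence of discriminant $-D$, where $D=4nQ-t^2$. We need two facts about them. First, $H_{1,1}(t,n)$ is the Hurwitz class number $H(D)\in\frac16\Z$. Second,
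\begin{equation}\label{eq:local}
H_{N,Q}(t,n)=h\prod_{q\mid N,\ q\nmid D}\Big(1+\Big(\frac{-D}{q}\Big)\Big),
\end{equation}
where $q$ runs over primes and $6h$ is an integer bounded in terms of $D$.

Products of Hecke operators are computed by the relation
\begin{equation}\label{eq:mult}
T_nT_{n'}=\sum_{a\mid (n,n')}a^{k-1}T_{nn'/a^2}.
\end{equation}
To pass from traces to coefficients, let $A_1,\ldots,A_j$ be operators with a common eigenbasis, and let $A(f)$ denote the eigenvalue of $A$ on a basis vector $f$. Then
\begin{equation}\label{eq:bracket}
[A_1,\ldots,A_j]:=\sum_{f_1,\ldots,f_j\text{ distinct}}A_1(f_1)\cdots A_j(f_j)=\sum_{\pi\in \mathfrak S_j}\sgn(\pi)\prod_{\gamma}\Tr\Big(\prod_{i\in\gamma}A_i\Big),
\end{equation}
where $\gamma$ runs over the cycles of $\pi$. Indeed, the right side counts each tuple $(f_1,\ldots,f_j)$ with weight equal to the sum of the signs over its stabilizer. In particular, the coefficient of $X^r$ in $\det(1-XA)$ is $(-1)^r[A,\ldots,A]/r!$.

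\medskip

We first specialize to level one. Fix $\kappa\in\{0,4,6,8,10,14\}$ and write $k=\kappa+12d$, so that $\dim S_k(1)=d$ for every $d\geq 0$. Every nonzero space $S_k(1)$ arises in this way.

Let $F_n(k)$ be the right side of \eqref{eq:es} for $N=1$, which makes sense for every even $k\in\Z$. Since $U_{-1}=-1/n$, the Kronecker--Hurwitz relation
\[\sum_{t^2<4n}H(4n-t^2)-\frac{\square(n)}{6}=\sum_{\delta\delta'=n}\max(\delta,\delta')\]
says that $F_n(0)=0$. Thus $F_n(\kappa+12d)$ is the trace of $T_n$ for all $d\geq 0$, even when $\kappa=d=0$. The identity $U_{-j}=-n^{-j}U_j$ gives $F_n(2-k)=-n^{1-k}(F_n(k)+\sigma_{k-1}(n))$. Taking $k=14-\kappa$, for which $F_n(k)=0$, we obtain
\begin{equation}\label{eq:minus}
F_n(\kappa-12)=-\sigma_{\kappa-13}(n).
\end{equation}

For $\ell\in\{2,3,5\}$ let $\cH_\ell$ be the $\Z$-span of the families of operators $(a^{k-1}T_n)_k$, where $a,n$ are positive integers prime to $\ell$ and $n$ is a square modulo $\ell$. By \eqref{eq:mult} it is a ring. For $A\in\cH_\ell$ we view $\Tr A$ as a function of $d$. From now on we take
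\[\eta=\tfrac32,\ \tfrac12,\ \tfrac14\qquad\text{for }\ell=2,\ 3,\ 5\text{ respectively.}\]

\begin{proposition}\label{p:trace}
If $A\in\cH_\ell$, then $\Tr A\in\cA_1$. If $\ell=2$, then moreover $v_2(\Delta^2\Tr A(0))\geq 4$.
\end{proposition}

\begin{proof}
We may assume that $A=a^{k-1}T_n$. Put $\theta=\eta+\frac{1}{\ell-1}$, so that $\theta=\frac52,1,\frac12$ in the three cases. By Lemma \ref{l:series}(1) it suffices to show that, for $i\geq 1$, the $i$-th difference at $d=0$ of each term of $a^{k-1}F_n(k)$ has valuation at least $\theta(i-1)$, and at least $4$ when $\ell=i=2$. Note that the twelfth power of an integer prime to $\ell$ is $1$ modulo $16$, $3$ or $5$ respectively.

The terms of the last sum in \eqref{eq:es} have the form $\frac12ub^d$, where $u\in\Z_\ell^\times$ and $b$ is such a twelfth power. The $i$-th difference is $\frac12u(b-1)^i$. The first term, when present, is $u(d+\frac{\kappa-1}{12})b^d$ with $b=(a\sqrt n)^{12}$, and its $i$-th difference is
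\[u\Big(ib(b-1)^{i-1}+\frac{\kappa-1}{12}(b-1)^i\Big).\]
In both cases the valuation is at least $4(i-1)$ for $\ell=2$, and at least $i-1$ for $\ell=3,5$. This is enough.

For the elliptic terms we combine $t$ with $-t$. Let $R=\Z_\ell[X]/(X^2-tX+n)$ and $W=(aX)^{12}-1\in R$. The $i$-th difference is the coefficient of $X$ in
\[-w_t\,(aX)^{\kappa-1}W^i,\]
where $w_t=H(4n-t^2)$ for $t>0$ and $w_0=\frac12H(4n)$.

Let $\ell=5$. A root $\rho$ of $X^2-tX+n$ modulo $5$ satisfies $\rho^4=1$ if it lies in $\mathbb F_5$, and $\rho^6=n=\pm1$ otherwise. Hence $W$ is nilpotent in the two-dimensional algebra $R/5R$, and so $W^2\in 5R$. The valuation is at least $\lfloor i/2\rfloor\geq\frac12(i-1)$.

Let $\ell=3$. In $R/3R$ we have $X^2=-1$ or $(X\pm1)^2=0$, so $W\in 3R$. Since $v_3(w_t)\geq -1$, the valuation is at least $i-1$.

Let $\ell=2$. If $t$ is odd, then $R/2R=\mathbb F_4$, so $X^3\equiv 1\pmod 2$ and $W\in 8R$. If $t$ is even, we use $X^4=t^2X^2-2ntX+n^2$ and $X^2\equiv 1\pmod 2$. For $4\mid t$ this gives $W\in 8R$ again. For $t\equiv 2\pmod 4$ it gives $W\equiv 4(1+X)\pmod 8$, so that $W\in 4R$ and $W^2\in 32R$. Therefore the valuation is at least $\lfloor 5i/2\rfloor-1$ when $t>0$, and at least $3i-2$ when $t=0$. Both bounds are at least $\frac52(i-1)$, and both equal $4$ at $i=2$.
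\end{proof}

In every case $W$ is topologically nilpotent, so $F_n(\kappa+12d)$ is $\ell$-adically continuous in $d\in\Z$. Hence the value of the series $\Tr T_n$ at $d=-1$ is given by \eqref{eq:minus}.

\medskip

When the level varies we need only the shape of the trace formula.

\begin{lemma}\label{l:shape}
For each $n\geq 1$ there are a number field $K\subset\mathbb C$, an integer $C\geq 1$ and a finite set $B_n\subset\cO_K$, consisting of the divisors $\delta<\sqrt n$ of $n$ and of numbers of modulus $\sqrt n$, with the following property. Let $k\geq 4$ be even and $(n,N)=1$. Let $V=S_k(N)$, or let $V=S_k^\xi(N)$ with $N$ squarefree. Then
\[\Tr(T_n|V)=\sum_{b\in B_n}\alpha_bb^{k-1}+\beta n^{k/2-1},\]
with $C\beta\in\Z$ and $C\alpha_b\in\cO_K$. We have $\|C\alpha_b\|\ll_n 2^{\omega(N)}$ in the first case and $\|C\alpha_b\|\ll_n 1$ in the second. If $n>1$, then $\alpha_1$ is a negative integer.
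\end{lemma}

\begin{proof}
For $V=S_k(N)$ this follows from \eqref{eq:es} and \eqref{eq:local}. The first term of \eqref{eq:es} and the term with $\delta=\delta'$ make up $\beta n^{k/2-1}$, and $\alpha_1=-\Phi_N(n-1)$.

In the second case $\Tr(T_n|V)=2^{-\omega(N)}\sum_{Q\mid N}\xi(W_Q)\Tr(T_nW_Q|S_k(N))$. An elliptic term with $t\neq 0$ has $Q^2\leq t^2<4nQ$, so there are only finitely many such pairs $(Q,t)$ as $N$ varies. For these pairs \eqref{eq:local} shows that $2^{-\omega(N)}H_{N,Q}(t,n)$ takes finitely many values. Since $U_{k-1}(0,n)=(-n)^{k/2-1}$, we get
\[\Tr(T_n|V)=-\sum_{\delta\mid n,\ \delta<\sqrt n}\delta^{k-1}+\sum_{s}\lambda_sU_{k-1}(s,n)+\big(\beta_0+\beta_1k+\beta_2(-1)^{k/2}\big)n^{k/2-1}.\]
Here $s=t/\sqrt Q$ runs over a fixed finite set of real numbers with $s^2\in\Z$ and $s^2<4n$. The $\lambda_s$ lie in a fixed finite subset of $\Q$, and the $\beta_i$ are rational. Neither the $\lambda_s$ nor the $\beta_i$ depend on $k$.

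The roots of $X^2-sX+n$ are algebraic integers of modulus $\sqrt n$, so it remains to bound the denominators of the $\beta_i$. The trace is a rational algebraic integer, and $U_{k-1}(s,n)\in\Z$ for even $k$. Taking $k=4,6,8$ shows that
\[\beta_0+4\beta_1+\beta_2,\qquad \beta_0+6\beta_1-\beta_2,\qquad \beta_0+8\beta_1+\beta_2\]
have bounded denominators. These three linear forms are independent, so the same holds for each $\beta_i$.
\end{proof}

\section{The conjecture in level one}\label{s:one}

We keep the notation $k=\kappa+12d$. For $A_1,\ldots,A_j\in\cH_\ell$ and $d\geq j$ put
\[\langle A_1,\ldots,A_j\rangle(d)=\frac{[A_1,\ldots,A_j](d)}{(d)_j}.\]
This is the average of $A_1(f_1)\cdots A_j(f_j)$ over tuples of distinct normalized eigenforms of weight $k$. With $r$ copies of $T_m$ we have
\begin{equation}\label{eq:mean}
c_r(m,1,k)=(-1)^r\binom dr\langle T_m,\ldots,T_m\rangle(d).
\end{equation}

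\begin{proposition}\label{p:mean}
For all $A_1,\ldots,A_j\in\cH_\ell$ the function $\langle A_1,\ldots,A_j\rangle$ extends to an element of $\cA_0$, and
\[\langle A_1,\ldots,A_j\rangle\equiv\langle A_1\rangle(0)\cdots\langle A_j\rangle(0)\pmod \ell.\]
\end{proposition}

\begin{proof}
By \eqref{eq:bracket} and Proposition \ref{p:trace}, the function $[A_1,\ldots,A_j]$ lies in $\cA_j$. It vanishes for $d=0,\ldots,j-1$, because there are then fewer than $j$ eigenforms. Lemma \ref{l:series}(2) gives the first claim.

By Lemma \ref{l:series}(3), all these averages reduce to constants in $\mathbb F_\ell[\![x]\!]$. In particular $\Tr A\equiv\langle A\rangle(0)\,x$ for every $A\in\cH_\ell$. Now reduce \eqref{eq:bracket} modulo $\ell$ and compare the coefficients of $x^j$. Only the identity permutation contributes on the right, which gives the congruence.
\end{proof}

This will suffice for $\ell=3,5$. For $\ell=2$ the eigenvalues of $T_m$ need not be units, and we require more precision. We use the following theorem of Hatada \cite{hatada}: if $p$ is an odd prime and $a_p$ is an eigenvalue of $T_p$ on $S_k(1)$, then $(a_p-1-p)/8$ is an algebraic integer. Since $p^{k-1}\equiv p\pmod 8$, the relation \eqref{eq:mult} then shows that for every odd prime power $q$ the eigenvalues of
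\[Y_q=T_q-\sigma(q)\in\cH_2\]
are divisible by $8$.

Let $m$ be as in Theorem \ref{t:one}(1). With a variable $z$, put
\[Z(z)=\prod_{q\|m}\Big(1+z\frac{Y_q}{\sigma(q)}\Big)-1,\]
so that $T_m=\sigma(m)(1+Z(1))$. For $j\geq 1$ write the $j$-th elementary symmetric function of the eigenvalues of $Z(z)$ as $\sum_{D\geq j}e_{j,D}(d)z^D$.

\begin{proposition}\label{p:two}
For all $D\geq j\geq 1$ and $d\geq j$ we have $v_2(e_{j,D}(d))>v_2\binom dj$.
\end{proposition}

\begin{proof}
Write $e_{j,D}(d)=\sum_ng_n\binom dn$, where $g_n=\Delta^ne_{j,D}(0)$. Then $g_n=0$ for $n<j$. Using $\binom{d}{j+i}\binom{j+i}{j}=\binom dj\binom{d-j}{i}$ we get
\[\mu(d):=\frac{e_{j,D}(d)}{\binom dj}=\sum_{i\geq 0}b_i\binom{d-j}{i},\qquad b_i=\Delta^i\mu(j)=\frac{g_{j+i}}{\binom{j+i}{j}}.\]
It suffices to show that $v_2(b_i)>0$ for every $i$. We bound this valuation in two ways.

By hypothesis $v_2(\sigma(q))\leq 2$, so each eigenvalue of $Y_q/\sigma(q)$ has valuation at least $1$. The number $e_{j,D}(d)$ is a sum of products of $D$ such eigenvalues. Hence $v_2(g_n)\geq D$ for all $n$, and
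\begin{equation}\label{eq:first}
v_2(b_i)\geq D-v_2\binom{j+i}{j}.
\end{equation}

Next, for a nonempty set $I$ of prime powers $q\,\|\,m$, let $Y_I=\prod_{q\in I}Y_q$ and $\sigma(I)=\prod_{q\in I}\sigma(q)$. By multilinearity,
\[\mu=\sum_{|I_1|+\cdots+|I_j|=D}\frac{\langle Y_{I_1},\ldots,Y_{I_j}\rangle}{\sigma(I_1)\cdots\sigma(I_j)}.\]
Proposition \ref{p:mean} shows that $\mu\in 4^{-D}\cA_0$, and Lemma \ref{l:series}(3) gives
\begin{equation}\label{eq:second}
v_2(b_i)\geq \tfrac32 i-2D.
\end{equation}

By \eqref{eq:first} we may assume that $2^D$ divides $\binom{j+i}{j}$. A prime power dividing $\binom nj$ is at most $n$, so $i\geq 2^D-j\geq 2^D-D$.

If $D\geq 3$, then $\frac32(2^D-D)>2D$, and \eqref{eq:second} applies.

If $D=2$, then $i\geq 2$. Equality would force $j=2$, but $4\nmid\binom42$. So $i\geq 3$, and \eqref{eq:second} applies again.

If $D=1$, then $j=1$ and $i\geq 1$, and \eqref{eq:second} applies unless $i=1$. In that last case
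\[b_1=\frac{g_2}{2}=\sum_{q\|m}\frac{\Delta^2\Tr Y_q(0)}{2\sigma(q)},\]
which has valuation at least $4-3=1$ by Proposition \ref{p:trace}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:one}}]
For (1), we average $\prod_f(1+Z(1)(f))$ over all sets of $r$ eigenforms and find
\[\frac{\langle T_m,\ldots,T_m\rangle(d)}{\sigma(m)^r}=1+\sum_{j=1}^r\binom rj\sum_{D\geq j}\frac{e_{j,D}(d)}{\binom dj}.\]
By Proposition \ref{p:two} this is a $2$-adic unit, and \eqref{eq:mean} gives the formula.

In (2) and (3) we have $T_m\in\cH_\ell$ for $\ell=3$ and $\ell=5$ respectively. By Lemma \ref{l:series}(3) and \eqref{eq:minus},
\[\langle T_m\rangle(0)\equiv\langle T_m\rangle(-1)=\sigma_{\kappa-13}(m)\pmod\ell.\]
The exponent $\kappa-13$ is odd, hence congruent to $\pm1$ modulo $\ell-1$. So the right side is congruent to $\sigma(m)$ or $\sigma(m)/m$, and is an $\ell$-adic unit. By Proposition \ref{p:mean}, $\langle T_m,\ldots,T_m\rangle(d)$ is a unit as well, and \eqref{eq:mean} gives the formula.

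If $m$ is an odd square, then each $\sigma(q)$ is odd, so (1) applies. An odd prime is covered by (1) unless it is $7$ modulo $8$, by (2) if it is $1$ modulo $3$, and by (3) if it is $1$ modulo $5$. Of the $32$ reduced classes modulo $120$, this leaves $23$, $47$ and $119$.
\end{proof}

\begin{remark}
For example, the Hecke polynomial of $T_3$ in weight $24$ is $1-339480X-19020146544X^2$. Its nonconstant coefficients have $2$-adic valuations $3$ and $4$, in agreement with Theorem \ref{t:one}(1).
\end{remark}

\section{The Ross--Xue conjecture}\label{s:large}

We now fix $m\geq 2$, $r\geq 1$ and a prime $p\mid m$.

\begin{proposition}\label{p:val}
Let $k$ run through an infinite set $\cK$ of even integers $\geq 4$, and let $N_k$ be coprime to $m$. Suppose that either $V_k=S_k(N_k)$ with $N_k\leq m^{2k}$, or $V_k=S_k^{\xi_k}(N_k)$ with $N_k$ squarefree. Then the coefficient $c_r(k)$ of $X^r$ in $\det(1-XT_m\mid V_k)$ is nonzero for all large $k\in\cK$, and $v_p(c_r(k))=o(k)$.
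\end{proposition}

\begin{proof}
Let $K\subset\mathbb C$ be a number field containing the fields of Lemma \ref{l:shape} for all $n\mid m^r$, and extend $v_p$ to a valuation $v$ of $K$. Call a sequence $\alpha(k)\in K$ \emph{small} if, for some fixed integer $C\geq 1$, we have $C\alpha(k)\in\cO_K$ and $\|C\alpha(k)\|\leq e^{o(k)}$. Call it \emph{negligible} if $v(\alpha(k))\geq ck$ for some $c>0$ and all large $k$. Small sequences form a ring, and the product of a negligible sequence with a small or negligible one is negligible. Since $2^{\omega(N)}\ll_\varepsilon N^{\varepsilon}$, the coefficients $\alpha_b$ of Lemma \ref{l:shape} are small in both cases.

By \eqref{eq:mult}, for $1\leq j\leq r$ we have
\[T_m^j=T_{m^j}+\sum_{a>1,\ a^2\mid m^j}\nu_{j,a}\,a^{k-1}T_{m^j/a^2},\]
with integers $\nu_{j,a}$ independent of $k$ and $N$. Apply Lemma \ref{l:shape} to each $n=m^j/a^2$. The term $a^{k-1}\beta n^{k/2-1}=a\beta\, m^{j(k/2-1)}$ is negligible, whatever the archimedean size of $\beta$. Each remaining base $ab$ is a positive integer or has modulus $m^{j/2}$, and it equals $1$ only when $a=b=1$. The bases with $v(ab)>0$ contribute negligible terms. Therefore
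\[-\Tr(T_m^j|V_k)=h_j(k)+\sum_{b\in B}\alpha_{j,b}(k)b^{k-1}+(\text{negligible}).\]
Here $B\subset\cO_K$ is a fixed finite set whose elements satisfy $v(b)=0$ and $|b|>1$. All the coefficients are small, and $h_j(k)$ is a positive integer.

Substituting into \eqref{eq:bracket} gives $c_r(k)=E(k)+(\text{negligible})$, where
\[E(k)=h(k)+\sum_{b\in B'}\alpha'_b(k)b^{k-1},\qquad h(k)=\frac1{r!}\sum_{\pi\in\mathfrak S_r}\prod_\gamma h_{|\gamma|}(k)>0.\]
The set $B'$ consists of the nonempty products of at most $r$ elements of $B$, and the coefficients are again small.

If two bases differ by a root of unity $\zeta$, we merge their terms by absorbing $\zeta^{k-1}$ into the coefficient. This keeps the coefficients small. It does not affect $h(k)$, because $|b|>1$ for all $b\in B'$. We then split $\cK$ into finitely many subsets according to which coefficients vanish. The term $h(k)$ is present on each subset, and all bases are units at $v$. After clearing denominators, Lemma \ref{l:subspace} shows that $E(k)\neq 0$ for large $k$ and that $v(E(k))=o(k)$. Hence $v_p(c_r(k))=v(E(k))$ for all large $k$.
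\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:large}}]
If (2) failed in infinitely many weights, we could choose one counterexample in each of them and contradict Proposition \ref{p:val}.

Suppose that (1) fails in infinitely many weights $k$, and choose levels $N=N_k$ with $c_r(m,N,k)=0$. By Proposition \ref{p:val} we have $N>m^{2k}$ for all but finitely many of these $k$. If $m$ is a square or $r$ is even, there are only finitely many vanishing pairs $(N,k)$ by \cite[Corollaries 3.2 and 4.2]{rx}. So $m$ is not a square and $r=2s+1$.

By Rouse's theorem \cite[Theorem 1.6]{rouse}, recalled in the introduction, $c_1(m,N,k)$ is a nonzero integer once $k$ is large. In particular $s\geq 1$. Put $c_j'=m^{-j(k-1)/2}c_j(m,N,k)$. Then $|c_1'|\geq m^{-(k-1)/2}>N^{-1/4}$. On the other hand, \cite[Theorem 1.2]{rx} states that, uniformly in $N$ and $k$,
\[c'_{2s+1}=c_1'\,\frac{(-1)^s}{2^ss!}\Big(\frac{\sigma(m)}{m}\cdot\frac{k-1}{12}\,\psi(N)\Big)^s+O_{m,s,\varepsilon}\big(k^{s-1}N^{s-1/2+\varepsilon}\big).\]
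Since $\psi(N)\geq N$, the main term has absolute value $\gg k^sN^{s-1/4}$. With $\varepsilon=1/4$ it exceeds the error term for large $k$, which is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
As in the previous proof, we may assume that $m$ is not a square and $r$ is odd. By Theorem \ref{t:large} only finitely many weights occur. For each fixed weight, \cite[Corollary 4.3]{rx} shows that $c_r(m,N,k)\neq 0$ for all but finitely many of the levels with $c_1(m,N,k)\neq 0$. This proves the first claim. The second follows because, for $m=2,3$, the trace is nonzero in every level prime to $m$ when $k=12$ or $k\geq 16$ \cite{rouse,cw}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cj} L. Chiriac and A. Jorza, \emph{Newton polygons of Hecke operators}, Ann. Math. Qu\'ebec \textbf{45} (2021).

\bibitem{ckw} L. Chiriac, D. Kurzenhauser and E. Williams, \emph{The non-vanishing of the trace of $T_3$}, Involve \textbf{17} (2024).

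\bibitem{cw} L. Chiriac and E. Williams, \emph{A generalized Lehmer conjecture for the trace of $T_3$}, J. Number Theory.

\bibitem{cdnxz} A. Clayton, H. Dai, T. Ni, H. Xue and J. Zummo, \emph{Nonvanishing of second coefficients of Hecke polynomials}, J. Number Theory \textbf{262} (2024).

\bibitem{evertse} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{hatada} K. Hatada, \emph{Eigenvalues of Hecke operators on $\mathrm{SL}(2,\Z)$}, Math. Ann. \textbf{239} (1979), 75--96.

\bibitem{kl} A. Knightly and C. Li, \emph{Traces of Hecke operators}, Math. Surveys Monogr. \textbf{133}, Amer. Math. Soc., 2006.

\bibitem{li} H. Li, \emph{Counterexamples to Rouse's generalized Lehmer conjecture}, arXiv:2612.48513.

\bibitem{nrwx} T. Nelson, E. Ross, M. Wassercug and H. Xue, \emph{Asymptotics of Hecke polynomial coefficients on the Atkin--Lehner eigenspaces}, arXiv:2608.18497.

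\bibitem{popa} A. A. Popa, \emph{On the trace formula for Hecke operators on congruence subgroups, II}, Res. Math. Sci. \textbf{5} (2018); arXiv:1706.02691.

\bibitem{rx} E. Ross and H. Xue, \emph{Asymptotics and sign patterns of Hecke polynomial coefficients}, arXiv:2410.12008.

\bibitem{rouse} J. Rouse, \emph{Vanishing and non-vanishing of traces of Hecke operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4637--4651.

\bibitem{schl} H. P. Schlickewei, \emph{The $\mathfrak p$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. \textbf{29} (1977), 267--270.

\bibitem{sz} N.-P. Skoruppa and D. Zagier, \emph{Jacobi forms and a certain space of modular forms}, Invent. Math. \textbf{94} (1988), 113--146.

\end{thebibliography}

\end{document}
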